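\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Stable hulls of finite covers by marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's theorem that a finite cover of curves over the
function field of any Dedekind scheme has, after a finite separable extension,
a smallest finite semi-stable model dominating given models, and that this
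model commutes with base change. The inputs are the stable reduction theorem
for marked curves and Raynaud's theorem on quotients. Minimality, separability
and base change all follow from one observation: the components shared by two
semi-stable models are the components of a stable marked model.
\end{abstract}

\maketitle

Fix a Dedekind scheme $S$ with function field $K$, and a finite morphism
$f:X\to Y$ between smooth, projective, geometrically connected curves over
$K$. A \emph{semi-stable model} of $f$ is an extension of $f$ to a
\emph{finite} morphism between semi-stable models of $X$ and $Y$. It is
\emph{stable} if all the others dominate it. Coleman \cite{Col} and
Liu--Lorenzini \cite{LL} constructed semi-stable models of covers after
extension of $K$. Liu \cite{Liu} then showed that there is a canonical one.
Our purpose is to give a simpler proof of his two main theorems.

\begin{theorem}[Liu; Corollary \ref{stable} below]\label{A}
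Assume that $X$ has genus at least $2$, or has genus $1$ and potentially good
reduction. Then $f$ has a stable model over the normalization $S'$ of $S$ in
some finite separable extension of $K$. This model remains stable after base
change to any Dedekind scheme dominating $S'$.
\end{theorem}

This follows from a statement with no condition on the genus.

\begin{theorem}[Liu; Corollary \ref{hull} below]\label{B}
Let $\X$ and $\Y$ be arbitrary models of $X$ and $Y$ over $S$. Over the
normalization $S'$ of $S$ in some finite separable extension of $K$, there are
models $\X'$ and $\Y'$ with the following properties.
\begin{enumerate}
\item They are semi-stable, $\X'$ dominates $\X_{S'}$, and $\Y'$ dominates
$\Y_{S'}$.
\item The morphism $f$ extends to a finite morphism $\X'\to\Y'$.
\item Every pair of models with properties {\rm(1)} and {\rm(2)} dominates
$(\X',\Y')$. One calls $\X'\to\Y'$ the \emph{stable hull} of
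$\X_{S'}\dashrightarrow\Y_{S'}$.
\item For every Dedekind scheme $T$ dominating $S'$, the stable hull of
$\X_T\dashrightarrow\Y_T$ is $\X'_T\to\Y'_T$.
\end{enumerate}
\end{theorem}

As in \cite{Liu}, $S$ need not be excellent, $f$ need not be separable, and
$\X,\Y$ need not be normal.

Liu's proof constructs the stable hull of one model and the finite hull of a
rational map, and alternates these two operations until they stop. It uses the
reduced fiber theorem of Grauert--Remmert and Epp, desingularization of
arbitrary models, Artin's contraction criterion, and descent of models from
the completion. Over a non-Archimedean field, not necessarily discretely
valued, Amini, Baker, Brugall\'e and Rabinoff \cite[Theorem 5.22]{ABBR} obtain
the theorem from Berkovich skeleta, an analysis of morphisms of discs and
annuli, and a descent argument. Vonk \cite{Vonk} treats correspondences, using
vertex sets on analytic curves, a Galois closure and an iteration like Liu's.
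Temkin \cite{Tem} treats a single curve over much more general bases.

The proof below uses no analytic geometry, reduced fiber theorem, finite hull
or iteration. It rests on two classical results, recalled as Theorems
\ref{DMK} and \ref{Ray}. Its main step is Proposition \ref{meet}. Given two
semi-stable models, mark three general points on each component that they
share. Both models dominate the resulting stable marked model, and no shared
component is contracted in it. So the shared components are exactly the
components of a semi-stable model, which gives minimality. The marks can be
taken separable over $K$, which gives separability. One of the two models may
be defined over a larger base, which gives base change.

Several ingredients are borrowed. The description of models by sets of
valuations is standard; see \cite{BPR} and \cite[Theorem 5.13]{ABBR}. Taking
quotients of a model of a Galois closure is the method of \cite{LL} and
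\cite[\S3]{Liu}. Marking three points on each component in order to use stable
marked curves is an idea of de Jong \cite[\S4]{dJ} (see also \cite{AO}), and
Lemma \ref{three} is an elementary relative of his three point lemma. What I
have not found elsewhere is the use of one marking for two models at once, and
the deduction of the three properties above from it.

Section 1 translates domination and finiteness into inclusions between sets of
valuations. Section 2 treats one curve, and Section 3 treats a cover, both at
one place of $\Kb$. Section 4 returns to $S$ and proves the theorems.

\medskip
\noindent\textbf{Convention.}
A Dedekind scheme is connected, Noetherian and regular of dimension $1$. We
fix separable and algebraic closures $K^s\subseteq\Kb$. The curves $X,Y,Z$ are
smooth, projective and geometrically connected. A \emph{model} of $X$ is an
integral $S$-scheme, projective in the sense of \cite[II, 5.5.2]{EGA}, whose
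generic fiber is identified with $X$. One model \emph{dominates} another if
the identity of $X$ extends to a morphism from the first to the second. A
model is \emph{semi-stable} if its geometric fibers are reduced with at most
nodes; it is then normal. Models are flat with geometrically integral generic
fiber, so they stay integral over any integral base dominating $S$. When $K$
is replaced by a finite separable extension, $S$ is replaced by its
normalization in that extension.

\section{Vertices of a model}

A \emph{place} of $S$ at a closed point $s$ is a valuation ring $R$ of $\Kb$
dominating $\cO_{S,s}$. The places at $s$ are conjugate under $\Aut(\Kb/K)$.
The ring $R$ is Henselian and its residue field $k$ is algebraically closed.
For every finite extension $L\subseteq\Kb$ of $K$, separable or not,
$R_L:=R\cap L$ is a discrete valuation ring.

\begin{definition}
A \emph{vertex} of $X$ at $R$ is a valuation ring $v$ of $\Kb(X)$ with
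$v\cap\Kb=R$ whose residue field is transcendental over $k$. Let $\X$ be a
model of $X$ over $S$, or of $X_L$ over some $R_L$. Every vertex has a center
on the proper $R$-scheme $\X_R$, and this center lies on the curve $\X_k$. We
write $V(\X)$ for the set of vertices whose center is a generic point of
$\X_k$.
\end{definition}

The set $V(\X)$ does not change under finite extension of $K$ or $L$. A finite
morphism $f:X\to Y$ induces, by restriction of valuations, a surjection with
finite fibers from the vertices of $X$ to those of $Y$. We denote it by $f$
too.

Let $\xi$ be a generic point of $\X_k$, and let $t\in\cO_{\X_R,\xi}$ have
transcendental residue. Every valuation ring of $\Kb(X)$ dominating
$\cO_{\X_R,\xi}$ is a vertex extending the Gauss valuation of $\Kb(t)$. So
$\xi$ is the center of at least one vertex and of only finitely many, and
$V(\X)$ is finite and non-empty. If $\X$ is semi-stable, then
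$\cO_{\X_R,\xi}$ is itself a valuation ring, since it is a filtered union of
local rings in codimension $1$ of the normal schemes $\X_{R_L}$. In this case
\emph{we identify $V(\X)$ with the set of irreducible components of $\X_k$.}

\begin{lemma}\label{dict}
Let $\X,\Y$ be models of $X,Y$ over $S$. Choose any place at each closed point
of $S$. The relations below are meant at all the chosen places.
\begin{itemize}
\item[(a)] If $f$ extends to $\X\to\Y$, then $f^{-1}V(\Y)\subseteq V(\X)$. The
extension is finite if and only if equality holds.
\item[(b)] The closure $\Gamma$ of the graph of $f$ in $\X\times_S\Y$ is a
model of $X$, and $V(\Gamma)=V(\X)\cup f^{-1}V(\Y)$.
\item[(c)] If $\X$ is normal and $f^{-1}V(\Y)\subseteq V(\X)$, then $f$
extends to $\X\to\Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The extension sends the center of $v$ to the center of $f(v)$, and closed
points to closed points. This gives the inclusion. Equality means that no
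component of any $\X_k$ is contracted, that is, that the proper morphism
$\X\to\Y$ is quasi-finite.

(b) A point of $\X_k\times_k\Y_k$ is closed if and only if both its
projections are closed.

(c) By (b) and (a), the birational morphism $\Gamma\to\X$ is finite. As $\X$
is normal, it is an isomorphism.
\end{proof}

In particular, a semi-stable model $\W$ dominates a model $\X$ if and only if
$V(\W)\supseteq V(\X)$. Over $\Spec R_L$, only the place $R$ has to be
considered.

\section{Stable hull of a set of vertices}

We say that a semi-stable model \emph{separates} a finite set
$M\subset X(K)$ if the points of $M$ extend to disjoint sections contained in
its smooth locus.

\begin{theorem}[Deligne--Mumford, Knudsen]\label{DMK}
Let $M\subset X(K)$ be finite. After a finite separable extension of $K$, the
following hold.
\begin{itemize}
\item[(a)] Some regular semi-stable model of $X$ separates $M$.
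\item[(b)] If $2g(X)-2+|M|>0$, there is a semi-stable model $\X_M$ separating
$M$ such that, over any Dedekind scheme $T$ dominating $S$, every semi-stable
model separating $M$ dominates $(\X_M)_T$.
\end{itemize}
\end{theorem}

Part (a) is the semi-stable reduction theorem (\cite[Corollary 2.7]{DM},
\cite[Tag 0CDN]{St}), followed by blowing up the points where two sections
meet. In (b), $\X_M$ is the usual stable marked model. Indeed, a semi-stable
marked model contracts onto a stable one, the stable one is unique
\cite[Proposition 2.1 and Theorem 2.7]{Kn}, and stability is a condition on
geometric fibers.

In this section and the next, a place $R$ of $S$ is fixed.

\begin{definition}
A set of vertices of $X$ is \emph{semi-stable} if it equals $V(\W)$ for a
semi-stable model $\W$ of $X_L$ over $R_L$, where $L/K$ is finite. We allow
$L/K$ to be inseparable.
\end{definition}

\begin{lemma}\label{three}
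Every finite set $A$ of vertices is contained in a semi-stable set.
\end{lemma}

\begin{proof}
For each $v\in A$ choose $t_v\in v$ with transcendental residue. Let
$M\subset X(\Kb)$ be the union of the sets $t_v^{-1}\{0,1,\infty\}$. By
Theorem \ref{DMK}(a), for a suitable $L$ the functions $t_v$ and the points of
$M$ are defined over $L$, and a regular semi-stable model $\W$ over $R_L$
separates $M$. Let $D$ be the union of the special fiber and the sections
given by $M$. At most two components of $D$ pass through any point of $\W$.

Let $v\in A$ and $x\in\W$. Write $t_v=a/b$ with $a,b$ coprime in the factorial
ring $\cO_{\W,x}$. If neither were a unit, then $a$, $b$ and $a-b$ would be
pairwise coprime non-units vanishing only along $D$. They would give three
components of $D$ through $x$. So $t_v$ or $1/t_v$ is regular at $x$, and
$t_v$ extends to a morphism $\W\to\mathbb P^1_{R_L}$. Since $v$ lies over the
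Gauss valuation, Lemma \ref{dict}(a) gives $v\in V(\W)$.
\end{proof}

\begin{lemma}\label{lift}
Let $\W$ be a semi-stable model over some $R_L$. Every smooth $k$-point of
$\W_k$ is the specialization of a point of $X(K^s)$.
\end{lemma}

\begin{proof}
The points of $X(\Kb)$ with the given specialization form a set $\Omega$ which
is open for the valuation topology, and non-empty by Hensel's lemma. This
suffices in characteristic $0$. In characteristic $p$, the field $K^s$ is
dense in $\Kb$: if $a^q\in K^s$ with $q>1$ a power of $p$, then the roots of
$x^q-\varepsilon x-a^q$ lie in $K^s$, and they tend to $a$ as
$\varepsilon\in K^\times$ tends to $0$. Choose an \'etale $K$-morphism $t$
from an open subscheme of $X$ meeting $\Omega$ to $\mathbb A^1_K$. It is open
on $\Kb$-points, by the implicit function theorem for Henselian fields. So
$t(P)\in K^s$ for some $P\in\Omega$ in its domain. As $t$ is \'etale,
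$P\in X(K^s)$.
\end{proof}

Now let $T$ be a Dedekind scheme dominating $S$. Embed $\Kb$ in
$\overline{K(T)}$, and let $R'$ be a place of $T$ with $R'\cap\Kb=R$ and with
residue field $k'$. A semi-stable model $\W$ over $R_L$ gives one over
$R'\cap LK(T)$ by base change. Since $k$ is algebraically closed, the
components of $\W_k$ and of $\W_{k'}$ correspond bijectively, compatibly with
morphisms of models. In this way we regard $V(\W)$ as a set of vertices at
$R'$ as well as at $R$.

\begin{proposition}\label{meet}
Let $V(\W)$ be a semi-stable set at $R$, and $V(\W')$ a semi-stable set at
$R'$. Suppose that $A:=V(\W)\cap V(\W')$ is not empty. Then, as a set of
vertices at $R$, it equals $V(\X_M)$ for some finite set $M\subset X(K^s)$.
\end{proposition}

\begin{proof}
Let $v\in A$. The schemes $\W_{R'}$ and $\W'_{R'}$ have the same local ring at
the generic points of their components $v$. So the birational map between them
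identifies open neighborhoods of these points. Call this common neighborhood
$U_v$. It contains all but finitely many points of the component $v$ of
$\W_{k'}$, and $k$ is infinite. We can therefore choose three smooth
$k$-points on the component $v$ of $\W_k$ which lie in $U_v$. Lift them to
$X(K^s)$ by Lemma \ref{lift}. Doing this for all $v\in A$ gives a set $M$ of
$3|A|$ points.

The three sections attached to $v$ lie in $U_v$. Thus in $\W'$, as in $\W$,
they specialize to three distinct smooth points of the component $v$. Hence
both models separate $M$. After enlarging their fields of definition, both
dominate $\X_M$ by Theorem \ref{DMK}(b). So $V(\X_M)\subseteq A$.

Conversely, $\W\to\X_M$ contracts no component $v\in A$, because the three
marks on $v$ have distinct specializations in $\X_M$. So
$A\subseteq V(\X_M)$.
\end{proof}

\begin{corollary}\label{sets}
\leavevmode
\begin{itemize}
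\item[(a)] A non-empty intersection of two semi-stable sets is semi-stable.
\item[(b)] Every semi-stable set is of the form $V(\X_M)$ with
$M\subset X(K^s)$. In particular it comes from a model over a finite
\emph{separable} extension of $K$.
\item[(c)] Every non-empty finite set $A$ of vertices lies in a smallest
semi-stable set, called its \emph{stable hull}.
\end{itemize}
\end{corollary}

\begin{proof}
For (a) take $T=S$ and $R'=R$ in the proposition. For (b) take also $\W'=\W$.
For (c), Lemma \ref{three} lets us choose a semi-stable set containing $A$
with as few elements as possible. By (a) it lies in every other one.
\end{proof}

\section{Semi-stable sets of finite covers}

\begin{theorem}[Raynaud {\cite[Appendice, Proposition 5]{Ray}}; see also
{\cite[Proposition 10.3.48]{Liub}}]\label{Ray}
Let $\Z$ be a semi-stable model of $Z$ over a discrete valuation ring, and let
$H$ be a finite group of automorphisms of $\Z$ over that ring. Then $\Z/H$ is
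a semi-stable model of $Z/H$, and the smooth locus of $\Z$ maps into the
smooth locus of $\Z/H$.
\end{theorem}

A curve over $\Kb$ is defined over some finite extension $L$ of $K$. Section 2
therefore applies to it, with $\Spec R_L$ as base. Its automorphisms permute
its semi-stable sets.

\begin{lemma}\label{quot}
Let $h:Z\to X_{\Kb}$ be a finite morphism of curves over $\Kb$ such that
$\Kb(Z)/\Kb(X)$ is normal, with automorphism group $H$. Let $C$ be an
$H$-invariant semi-stable set of vertices of $Z$. Then $h(C)$ is semi-stable,
and $C=h^{-1}h(C)$.
\end{lemma}

\begin{proof}
The morphism $Z/H\to X_{\Kb}$ is purely inseparable, of degree $q$ say. It
identifies $X_{\Kb}$ with the Frobenius twist $(Z/H)^{(q)}$
\cite[Proposition 7.4.21]{Liub}; for $q=1$ there is no twist. Write
$C=V(\Z)$ with $\Z$ semi-stable over $R_L$, and take $L$ so large that $h$,
$H$ and this identification are defined over $L$. By Lemma \ref{dict}(c), $H$
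acts on $\Z$. Then $h$ extends to the finite morphism
\[
\Z\longrightarrow\Z/H\longrightarrow\W:=(\Z/H)^{(q)}.
\]
The model $\Z/H$ is semi-stable by Theorem \ref{Ray}. So is $\W$, which is a
base change of it. Lemma \ref{dict}(a) gives $C=h^{-1}V(\W)$, and hence
$h(C)=V(\W)$.
\end{proof}

\begin{definition}
Let $A$ be a non-empty finite set of vertices of $X$. A set $W$ of vertices of
$Y$ is \emph{$A$-admissible} if $W$ and $f^{-1}W$ are both semi-stable and
$A\subseteq f^{-1}W$.
\end{definition}

\begin{proposition}\label{adm}
There is a smallest $A$-admissible set.
\end{proposition}

\begin{proof}
Let $Z$ be the curve over $\Kb$ whose function field is a normal closure of
$\Kb(X)/\Kb(Y)$. Let $h:Z\to X_{\Kb}$ be the natural morphism, and put
$\varphi=f\circ h$. Let $C$ be the stable hull of $\varphi^{-1}f(A)$. By
uniqueness, $C$ is invariant under $\Aut(Z/Y_{\Kb})$, hence also under its
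subgroup $\Aut(Z/X_{\Kb})$. By Lemma \ref{quot} for $\varphi$, the set
$W:=\varphi(C)$ is semi-stable and $C=\varphi^{-1}W$. By the same lemma for
$h$, the set $f^{-1}W=h(C)$ is semi-stable. As $W\supseteq f(A)$, the set $W$
is $A$-admissible.

By Corollary \ref{sets}(a), applied on $X$ and on $Y$, the intersection of two
$A$-admissible sets is $A$-admissible. So one with the fewest elements is the
smallest.
\end{proof}

\begin{remark}
It matters that $Z$ is formed over $\Kb$, and that separability is recovered
afterwards from Corollary \ref{sets}(b). The proof of
\cite[Proposition 3.8]{Liu} takes the Galois closure of a separable cover to
be smooth after a finite separable extension of $K$, and this can fail.

Let $K$ have characteristic $p>2$, and let $a\in K\setminus K^p$. The regular
projective curve $y^p-y=x^{p+1}+ax^p$ is smooth, since its affine part is
\'etale over the $x$-line and its point at infinity is rational. Map it to
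$\mathbb P^1$ by $x^2$. Conjugating by $x\mapsto-x$ and subtracting, we see
that the Galois closure covers the projective plane curve $z^p-z=2ax^p$. Over
every separable extension of $K$, this plane curve is regular but not smooth
at infinity. Smoothness descends along finite flat surjections, so the Galois
closure is not smooth either.
\end{remark}

\section{Stable hull of a cover}

\begin{lemma}\label{glue}
Let $\W_U$ be a smooth model of $X$ over a dense open subset $U\subseteq S$.
For each $s\in S\setminus U$ let $\W^s$ be a semi-stable model over $S$, such
that every component of its geometric fiber at $s$ meets a section. Then there
is a semi-stable model over $S$ which agrees with $\W_U$ over $U$ and with
$\W^s$ near each $s\notin U$.
\end{lemma}

\begin{proof}
We may assume $U\ne S$. The models $\W^s$ and $\W_U$ agree over a punctured
neighborhood of $s$, so they glue to a proper $S$-scheme $\W$ with semi-stable
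fibers. It remains to see that $\W$ is projective. By hypothesis, some finite
sum $D$ of sections of $\W$ meets every component of every geometric fiber.

A multiple of $D$ is Cartier. This need only be checked at the finitely many
nodes, and there after strict henselization and completion. The local ring is
then $\Lambda[[x,y]]/(xy-\pi^n)$, where $\Lambda$ is a discrete valuation ring
with uniformizer $\pi$. A section through the node is given by $x=a$,
$y=\pi^n/a$, where $a$ has valuation $m$ with $0<m<n$. The divisor of
$(x-a)^n/x^m$ is $n$ times this section.

This multiple of $D$ is ample on every fiber, hence relatively ample
\cite[III, 4.7.1]{EGA}.
\end{proof}

\begin{theorem}\label{main}
Let $\X$ be a model of $X$ over $S$. There are a finite separable extension
$K'/K$ and a semi-stable model $\X'\to\Y'$ of $f$ over the normalization $S'$
of $S$ in $K'$, with $\X'$ dominating $\X_{S'}$, which have the following
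property. If $T$ is a Dedekind scheme dominating $S'$, and $\X''\to\Y''$ is a
semi-stable model of $f$ over $T$ with $\X''$ dominating $\X_T$, then
$(\X'',\Y'')$ dominates $(\X'_T,\Y'_T)$.
\end{theorem}

\begin{proof}
\emph{Construction.} Over some dense open subset $U\subseteq S$, the model
$\X_U$ is smooth and $f$ extends to a finite morphism from $\X_U$ to a smooth
model $\Y_U$. For each of the finitely many $s\notin U$, choose a place $R_s$
at $s$, and let $W_s$ be the smallest $V(\X)$-admissible set at $R_s$
(Proposition \ref{adm}). By Corollary \ref{sets}(b),
\[
f^{-1}W_s=V(\X_{M_s}),\qquad W_s=V(\Y_{N_s})
\]
for some $M_s\subset X(K^s)$ and $N_s\subset Y(K^s)$. Choose a finite Galois
extension $K'/K$ over which all these points and stable marked models are
defined. By the proof of Proposition \ref{meet}, every component of these
models at $R_s$ carries a mark.

Let $U'\subseteq S'$ be the inverse image of $U$. At each $s'\notin U'$ there
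is a place of the form $\sigma R_s$ with $\sigma\in\Aut(\Kb/K)$. Attach to
$s'$ the conjugates of $\X_{M_s}$ and $\Y_{N_s}$ by $\sigma$. Lemma \ref{glue}
glues these to $\X_{U'}$ and $\Y_{U'}$, and gives semi-stable models
$\X',\Y'$ over $S'$. At one place at each $s'\notin U'$, and hence by
conjugation at all of them,
\begin{equation}\tag{$*$}
V(\Y')\text{ is the smallest $V(\X)$-admissible set, and }
V(\X')=f^{-1}V(\Y').
\end{equation}
By Lemma \ref{dict}, $\X'$ dominates $\X_{S'}$ and $f$ extends to a finite
morphism $\X'\to\Y'$.

\emph{Minimality over $T$.} Let $R'$ be a place of $T$ at a closed point
$\tau$. At $R'$ we have $V(\X')=f^{-1}V(\Y')$ and $V(\X'')=f^{-1}V(\Y'')$. So
the inclusions $V(\X')\subseteq V(\X'')$ and $V(\Y')\subseteq V(\Y'')$ are
equivalent, and by Lemma \ref{dict} it is enough to prove one of them. If
$\tau$ maps into $U'$, possibly to its generic point, then $\X'_T=\X_T$ near
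$\tau$, and the first inclusion holds by hypothesis.

Otherwise, embed $\Kb$ in $\overline{K(T)}$ over $K'$. Then $R=R'\cap\Kb$ is a
place of $S'$ at which $(*)$ holds. Put
\[
B=V(\X')\cap V(\X''),\qquad W=V(\Y')\cap V(\Y'').
\]
At $R'$ we have $f^{-1}W=B\supseteq V(\X)$. In other words, $B$ consists of
the components of $\X'$ lying over members of $W$, and it includes every
component not contracted by $\X'\to\X_{S'}$. These statements about components
are the same over $k$ and over $k'$. So $f^{-1}W=B\supseteq V(\X)$ at $R$ as
well. In particular $B$ and $W$ are not empty, and by Proposition \ref{meet}
they are semi-stable at $R$. Thus $W$ is $V(\X)$-admissible, and $(*)$ gives
$V(\Y')\subseteq W\subseteq V(\Y'')$.
\end{proof}

\begin{corollary}\label{hull}
Theorem {\rm\ref{B}} holds.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the closure of the graph of $f$ in $\X\times_S\Y$. For $T$
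dominating $S$, the integral scheme $\Gamma_T$ is the closure of the graph
over $T$. Let $\X''\to\Y''$ be a semi-stable model of $f$ over $T$. By Lemma
\ref{dict}, $\X''$ dominates $\Gamma_T$ if and only if the set
$V(\X'')=f^{-1}V(\Y'')$ contains $V(\X)\cup f^{-1}V(\Y)$ at every place. Since
$f$ is surjective on vertices, this says that $\X''$ dominates $\X_T$ and
$\Y''$ dominates $\Y_T$. Now apply Theorem \ref{main} to $\Gamma$.
\end{proof}

\begin{corollary}\label{stable}
Theorem {\rm\ref{A}} holds.
\end{corollary}

\begin{proof}
By Theorem \ref{main} it suffices to find, after a finite separable extension,
a model $\X$ such that every semi-stable model $\W$ over every $T$ dominates
$\X_T$. If $g(X)\ge2$, take $\X=\X_\emptyset$ in Theorem \ref{DMK}(b).

If $g(X)=1$, take $\X=\X_{\{P\}}$ for some $P\in X(K^s)$. At each place $R$,
the curve has a smooth model over some $R_L$. This model has a single vertex,
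and it dominates $\X$ because it separates $\{P\}$. By Lemma \ref{dict} it
equals $\X_{R_L}$. So $\X$ is smooth. Now, at a place of $T$, choose a point
$Q$ specializing to a smooth point of $\W$. Both $\W$ and $\X_T$ separate
$\{Q\}$ there, so $V(\W)$ and $V(\X_T)$ both contain the non-empty set
$V(\X_{\{Q\}})$. As $V(\X_T)$ has one element, $V(\X_T)\subseteq V(\W)$.
\end{proof}

We also recover Liu's complement that no extension is needed once a
semi-stable model of $f$ is available \cite[abstract and Remark 4.7]{Liu}.

\begin{corollary}
Suppose that $f$ has a semi-stable model $\X_1\to\Y_1$ over $S$. Then one can
take $S'=S$ in Theorem {\rm\ref{A}}. The same holds in Theorem {\rm\ref{B}} if
$(\X_1,\Y_1)$ dominates $(\X,\Y)$.
\end{corollary}

\begin{proof}
Take the stable model, or stable hull, $\X'\to\Y'$ over a finite Galois
extension with group $G$. By uniqueness $G$ acts on it, and $\X_0:=\X'/G$ is a
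normal model of $X$ over $S$. The morphism $(\X_1)_{S'}\to\X'$ induces
$c:\X_1\to\X_0$, and $c_*\cO_{\X_1}=\cO_{\X_0}$ by normality. This equality
survives the flat base change $S'\to S$. Since $(\X_1)_{S'}$ is normal, so is
$(\X_0)_{S'}$. The finite birational morphism $\X'\to(\X_0)_{S'}$ is therefore
an isomorphism, and $\X_0$ is semi-stable. The same applies to $\Y'/G$. By
Lemma \ref{dict}, the required domination and finiteness properties are
relations between sets of vertices, so they can be checked after finite
extension.
\end{proof}

\begin{remark}
The marked form of Theorem \ref{B} has the same proof. One is given finite
sets $M_0\subset X(K)$ and $N_0\subset Y(K)$ with $f(M_0)\subseteq N_0$, and
all semi-stable models of $X$ and $Y$ are required to separate them. The
changes are as follows.

In Lemma \ref{three} and Proposition \ref{meet}, add the prescribed marks to
$M$; in the latter, choose the three new points away from their
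specializations. In Proposition \ref{adm}, take for $C$ the smallest
semi-stable set containing $\varphi^{-1}f(A)$ whose model separates
$\varphi^{-1}(N_0)$. The morphism $\Z\to\W$ of Lemma \ref{quot} sends smooth
points to smooth points, and its fibers on $k$-points are the $H$-orbits. So
the models with vertex sets $\varphi(C)$ and $h(C)$ separate $N_0$ and
$f^{-1}(N_0)\supseteq M_0$. Finally, in Theorem \ref{main}, shrink $U$ so that
$\X_U$ and $\Y_U$ separate $M_0$ and $N_0$.
\end{remark}

\end{document}
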